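# The optimal length of XOR constraints for hashing-based counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meel and Akshay showed that sparse XOR constraints keep the dispersion index of a hash cell bounded when the number $m$ of constraints is linear in the number $n$ of variables. They asked for a family that works for every prefix length. We construct such a family and determine the optimal constraint length for all $n\ge m$, up to a factor $1+O(1/\log m)$ and an additive constant. The lower bound holds for all hash functions, linear or not. When $m/n<1$ is fixed, the optimum is
$$\frac{\ln m}{2\ln\frac1{1-2\beta}}+O(1),$$
where $\beta<1/2$ has binary entropy $m/n$ bits. We also find the threshold and critical window for matrices with independent entries, and the exact leading constant in the Bogdanov–Guo bounds for sparse extractors.

## 1. Introduction

A *hash family* is a distribution on functions $h:\{0,1\}^n\to\{0,1\}^m$. The *length* of an output $h_i$ is the number of input bits on which it depends. An *XOR family* has $h(x)=Ax+b$ over $\mathbb F_2$, with $b$ uniform and independent of $A$. It has *independent entries* if the entries of $A$ are independent and those in row $i$ are Bernoulli$(p_i)$, with $0<p_i\le 1/2$.

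For a nonempty set $S\subseteq\{0,1\}^n$ and an independent uniform cell $\alpha\in\{0,1\}^m$, put
$$N=|S\cap h^{-1}(\alpha)|,\qquad \mu=\mathbb EN=|S|/2^m,\qquad \operatorname{Disp}(S)=\operatorname{Var}(N)/\mu .$$
For XOR families, every fixed $\alpha$ gives the same law of $N$.

Call the family *$(\rho,k)$-concentrated* if $\operatorname{Disp}(S)\le\rho$ whenever $|S|\le k2^m$. Following [MA], a family with $n$ outputs is *prefix-$(\rho,\mathsf{qs},k)$-concentrated* if its first $m$ outputs are $(\rho,k)$-concentrated for every $\mathsf{qs}\le m\le n$. This is the property required by the model counter ApproxMC5. Its number of oracle calls contains a term of order $2^{\mathsf{qs}}$, so $\mathsf{qs}$ must be small.

### 1.1 Previous results

**Meel and Akshay [MA]** prove prefix concentration for independent entries with $p_i\approx 32\log_2 i/i$. Their proof assumes $m>(e/40)\sqrt{n\lceil m+\log_2k\rceil}$, so it covers only $m=\Omega(n)$. They ask for a construction with $\mathsf{qs}=1$, and conjecture that $p_m=O(\log m/m)$ suffices for it.

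**Zhao, Chaturapruek, Sabharwal and Ermon [ZCSE]** study i.i.d. entries and the weaker requirement that a cell is probably nonempty. They show that density $(1-o(1))\ln m/m$ is necessary. They also show that $(3.6-\frac54\log_2R)\ln m/m$ suffices for $m=Rn$, and that $O(\log^2m/m)$ suffices for $m=n^{\Theta(1)}$. Achlioptas and Theodoropoulos [AT] use LDPC matrices for counting.

**Bogdanov and Guo [BG]** have the strongest general results that I know of, stated for extractors. They show that i.i.d. entries of density $\min\{\frac12,\frac1m\log(m/\delta)\ln(O(n/m))\}$ satisfy a collision bound equivalent to $\operatorname{Disp}(S)\le O(1)+\delta\mu$ for $|S|\ge2^m$. For $n^{0.99}\le m\le n/6$, they show that functions of total length $0.001\,n\log m\log(2n/m)$ cannot extract $m$ bits from min-entropy $1.5m$.

Thus the optimal length was known up to a large constant factor, in a restricted range of $m$.

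### 1.2 New results

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$ and $G(x)=1-e^{-x}$. For $2\le m\le n$, define $\beta\in(0,\frac12]$ by $nH(\beta)=m\ln2$, and set
$$z=(1-2\beta)^2,\qquad D=2n\beta(1-\beta)=\tfrac n2(1-z),\qquad \ell=\frac{\ln m}{\ln(1/z)},$$
with $1/\ln(1/0)=0$. We write $z_m,D_m$ when $m$ varies. The two thresholds are
$$W(n,m)=\frac n2\,G\!\left(\frac{2\ell}n\right),\qquad P(n,m)=\frac12\,G\!\left(\frac{\ln m}D\right).$$
As $m\to\infty$ they behave as follows.

| Range | $W$ | $nP$ |
|---|---|---|
| $m/n<1$ fixed | $\ln m/\ln(1/z)+o(1)$ | $\ln m/(1-z)+o(1)$ |
| $m=o(n)$, $\ln n=o(m/\ln m)$ | $\sim\frac n{4m}\ln m\,\log_2\frac nm$ | $\sim W$ |
| $\ln n=\omega(m/\ln m)$ | $\sim n/2$ | $\sim n/2$ |

In Theorems 1 and 2, $\rho>1$ and $k\ge1$ are fixed, and $C$ depends only on them.

**Theorem 1 (optimal length).** Let $n\ge2$.

(a) There is an explicit prefix-$(\rho,1,k)$-concentrated XOR family whose $m$-th row, for every $2\le m\le n$, has expected length at most
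$$(1+C/\ln m)\,W(n,m)+C .$$
For each such $m$ there is also a $(\rho,k)$-concentrated XOR family with $m$ rows, all obeying this bound.

(b) In any $(\rho,k)$-concentrated family with $2\le m\le n$ outputs, linear or not, every nonempty set $I$ of outputs has average expected length at least
$$\frac{\ln|I|-C}{\ln m}\,W(n,m)-C .$$

The optimal average length is therefore $(1+O(1/\ln m))W+O(1)$, uniformly in $n$.

**Theorem 2 (independent entries).**

(a) There are constants $c,m_0$, depending only on $\rho,k$, such that the densities
$$p_i=\tfrac12\quad(i\le m_0),\qquad p_i=\tfrac12\big(1-(e^ci)^{-1/D_i}\big)\quad(i>m_0)$$
give a prefix-$(\rho,1,k)$-concentrated family for every $n$. They satisfy $p_m\le(1+C/\ln m)P(n,m)$ for $m\ge2$.

(b) If $2\le m\le n$ rows with independent entries are $(\rho,k)$-concentrated, then every nonempty set $I$ of rows has average density at least $\frac{\ln|I|-C}{\ln m}P(n,m)$.

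(c) Let $m\to\infty$ with $\limsup m/n<1$ and $\ln n=o(m/\ln m)$. Suppose all rows have density $p$, where $m(1-2p)^D\to\Lambda_0\in(0,\infty)$. Then
$$\max_{|S|\le k2^m}\operatorname{Disp}(S)\longrightarrow 1+k(e^{\Lambda_0}-1).$$

For example, at $m=n/2$ the row length is about $92\ln m$ in [MA] and $9.7\ln m$ in [ZCSE]. The true leading constants are approximately $2.553$ for independent entries and $2.012$ for arbitrary families. Independent entries are strictly suboptimal at every fixed rate in $(0,1)$.

The next theorem shows that below the threshold the estimator itself fails, and not only its variance bound.

**Theorem 3 (sharp threshold for extraction).** Let $m\to\infty$ with $\ln n\le m^{o(1)}$ and $\ell\to\infty$. (The last condition holds if $\limsup m/n<1$.) Let $r,a$ be integers with $m^{1-o(1)}\le r\le m$, $a\to\infty$ and $a\le\sqrt m$.

(a) There is a distribution on $r\times n$ matrices $A$, each with at most $(1+o(1))r\ell$ ones, with the following property. For every source $X$ of min-entropy at least $m+a$, the expected total variation distance of $AX$ from uniform is $o(1)$.

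(b) Fix $\varepsilon\in(0,1)$. Take any distribution on functions $h:\{0,1\}^n\to\{0,1\}^r$, each of total length at most $(1-\varepsilon)r\ell$. There is a set $S$ of size $2^{m+a}$ such that, for $X$ uniform on $S$, the expected distance of $h(X)$ from uniform is $1-o(1)$. Equivalently, $N/\mathbb EN\to0$ in probability.

This closes the constant-factor gap in [BG] and widens the range of parameters. Their lower bound has a faster rate of convergence to $1$ than ours.

**Corollary 4.** Fix $\kappa>1$ and a sequence of densities $p_i=(\kappa+o(1))\ln i/i$ that does not depend on $n$. Let $R_\kappa\in(0,1)$ be the rate $m/n$ at which $m/(2D)=\kappa$. With independent entries, the least $\mathsf{qs}$ giving prefix-$(\rho,\mathsf{qs},k)$-concentration is $(R_\kappa+o(1))n$.

So a linear $\mathsf{qs}$ is unavoidable at the densities of [MA]. By Theorem 1(b), their conjecture fails for every kind of family if its implied constant is independent of $n$. That qualitative failure is already implicit in [BG]. Theorem 1 gives the sharp replacement.

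The constants $C,c,m_0$ are effective but large, and I make no claim about solver running times.

### 1.3 Sources of the ideas

Bounding dispersion through the distance distribution is the approach of [MA]. I use a sharper isoperimetric inequality, due to Kirshner and Samorodnitsky [KS]. Removing short kernel vectors by giving every column a few entries is standard for LDPC codes; see [AT].

The lower bounds use randomly shifted biased sources, as in [BG], who credit the shift to Viola. The quantity $\ln(1/z)$ also appears in parity-check density bounds in coding theory [SU]. The conditioning step in Section 6 is in the spirit of correlation rounding [RT].

## 2. Preliminaries

Throughout, "large $m$" and $o(1)$ are uniform in $n\ge m$ and in $S$, unless a range of $n$ is specified. By concavity, $G(tx)\le tG(x)$ for $t\ge1$, and the reverse holds for $0\le t\le1$. Also $G(x+y)\le G(x)+y$ for $x,y\ge0$.

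For an XOR family with $m$ rows, put $q(x)=\Pr[Ax=0]$. Since $\mathbb EN^2=2^{-m}\sum_{x,y\in S}q(x+y)$,
$$\operatorname{Disp}(S)=1-2^{-m}+\frac1{|S|}\sum_{x\ne y\in S}\big(q(x+y)-2^{-m}\big).\tag{1}$$
For independent entries and $x\neq0$,
$$q(x)=2^{-m}\prod_{i\le m}\big(1+(1-2p_i)^{|x|}\big).\tag{2}$$

Define
$$v=\beta(1-\beta),\qquad K=\frac m{2D}=\frac{H(\beta)}{4v\ln2},\qquad \varphi(u)=\beta H(u(1-\beta))+(1-\beta)H(u\beta).$$

**Lemma 5.**

(a) $K$ is a continuous, strictly decreasing function of $m/n$, equal to $1$ at $m=n$. In particular $\beta n\le D\le m/2$.

(b) $2n/D\le2^{4K}$.

(c) $n\varphi(u)\le m\ln2-(1-u)^2m/7$ for $0\le u\le1$.

(d) For $c\ge1$, both $(\ln m+c)/D_m$ and $(\ln m+c)/\ln(1/z_m)$ are nonincreasing in $m$.

(e) $n/m\le4W/\ln m+2$.

(f) $\max(\beta n,1)\ge m\ln2/\ln(en)$.

*Proof.* We have $\varphi(0)=0$, $\varphi(1)=H(\beta)$ and
$$\varphi'(u)=v\ln\Big(1+\frac{1-u}{u^2v}\Big).$$
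Hence $H(\beta)/v=\int_0^1\varphi'(u)\,du/v$ strictly decreases with $v$, which gives (a). Part (b) follows from $H(\beta)\ge v\ln(1/v)$ and $1/v=2n/D$.

For (c), note that
$$(1-u)\,v\ln(1+1/v)\le\varphi'(u)\le v\ln\frac{1+1/v}{u^2}.$$
Integrating the upper bound and using $v\le\frac14$ gives $H(\beta)\le v(\ln(1+1/v)+2)\le\frac94v\ln(1+1/v)$. Integrating the lower bound from $u$ to $1$ then gives $H(\beta)-\varphi(u)\ge\frac29(1-u)^2H(\beta)$. Finally, $\frac29\ln2>\frac17$.

In (d), the first quantity is $2K(\ln m+c)/m$, which decreases. The second is the first multiplied by $\frac n2\cdot\frac{1-z}{\ln(1/z)}=\frac n2\int_0^1z^t\,dt$, which also decreases with $m$.

For (e), assume $n\ge2m$. Then $1-z\le m/n\le\frac12$, so $\ln(1/z)\le2m/n$. Therefore $W\ge\frac n2G(\ln m/m)\ge n\ln m/(4m)$.

For (f), put $t=\max(\beta n,1)$. Then $m\ln2\le nH(t/n)\le t\ln(en)$. ∎

Let $a_w(T)$ be the number of ordered pairs in $T$ at Hamming distance $w$. We use the following edge-isoperimetric theorem; see Example 1.1 of [KS] for this form.

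**Theorem (Kirshner–Samorodnitsky).** Let $1\le t\le n/2$ and $0\le w\le2t(n-t)/n$ be integers. If $T\subseteq\{0,1\}^n$ and $|T|\le\binom nt$, then
$$a_w(T)\le|T|\exp\Big(tH\big(\tfrac w{2t}\big)+(n-t)H\big(\tfrac w{2(n-t)}\big)\Big).$$

Write $\|x\|=\min(|x|,n-|x|)$, and let $\mathbf 1$ be the all-ones vector.

**Lemma 6.** Let $w=uD$ be an integer, with $0<u\le1$. For every $S$,
$$\#\{(x,y)\in S^2:\|x+y\|=w\}\le16(1+\mu)\,|S|\,2^me^{-(1-u)^2m/7}.$$

*Proof.* We first show that $a_w(T)\le|T|e^{n\varphi(u)}$ when $|T|\le2^m$. If $\beta=\frac12$, this follows from $\binom nw\le e^{nH(w/n)}$. Otherwise fix $\sigma\in(\beta,\frac12)$. For large $j$, apply the theorem to $T^j\subseteq\{0,1\}^{nj}$, with radius $\lceil\sigma nj\rceil$ and distance $wj$. Use $a_{wj}(T^j)\ge a_w(T)^j$, take $j$-th roots, and let $j\to\infty$ and then $\sigma\downarrow\beta$.

If $|T|>2^m$, averaging over subsets of size $2^m$ gives $a_w(T)\le|T|^2e^{n\varphi(u)}/(2^m-1)$. So for every $T$,
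$$a_w(T)\le|T|\,(1+2|T|/2^m)\,e^{n\varphi(u)}.$$
The count in the lemma is at most $2a_w(T)$ for $T=S\cup(S+\mathbf1)$. Now apply Lemma 5(c). ∎

## 3. Bounding the dispersion index

Put $\eta=m^{-1/3}$. The next lemma reduces the problem to two values of the row bias and a sum over short vectors.

**Lemma 7.** Let $m\ge8$ and $0<u_0\le\frac1{25}$. Let $f:[0,n/2]\to[0,1]$ be nonincreasing, with $\sqrt f$ convex. Suppose that $q(x)\le2^{-m}(1+f(\|x\|))^m$ for all $x$, and that
$$f(u_0D)\le\tfrac1{16},\qquad \Lambda:=mf((1-\eta)D)\le m^{1/3}/14 .$$
Put $\Gamma=\sum_{x\ne0,\ \|x\|\le u_0D}q(x)$. Then for every $S$,
$$\operatorname{Disp}(S)\le1+\Gamma+\mu(e^\Lambda-1)+8m(1+\mu)e^{-m^{1/3}/14}.$$

*Proof.* Split the sum in (1) according to $u=\|x+y\|/D$. Pairs with $u\le u_0$ contribute at most $\Gamma$. Pairs with $u\ge1-\eta$ have $q\le2^{-m}e^\Lambda$, so they contribute at most $\mu(e^\Lambda-1)$.

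The inequality $\sqrt{f(uD)}\le(1-u)/\sqrt{14}$ holds at $u=u_0$ and at $u=1-\eta$. By convexity it holds between them, and there $q\le2^{-m}e^{(1-u)^2m/14}$. By Lemma 6, each such value of $\|x+y\|$ contributes at most $16(1+\mu)e^{-\eta^2m/14}$. There are at most $D\le m/2$ such values. ∎

**Lemma 8.** Let $L>0$, let $1\le w\le D/25$ be an integer, and put $y=Lw/D$. Then
$$\binom nw\Big(\frac{1+e^{-y}}2\Big)^m\le\begin{cases}e^{-m/6}&\text{if }y\ge1,\\[2pt] \exp\big(-w\,[K(L(1-y/4)-4)-\ln(D/w)]\big)&\text{if }y\le1.\end{cases}$$

*Proof.* By Lemma 5(b),
$$\ln\tbinom nw\le w\ln(en/w)\le w\,(4K+\ln(D/w)).$$
With $u=w/D\le\frac1{25}$, the right side is at most $\frac m2u(4+\ln(1/u))\le m/6$.

If $y\ge1$, then $(1+e^{-y})/2\le e^{-1/3}$, which gives the first case. For the second, use $(1+e^{-y})/2=e^{-y/2}\cosh(y/2)\le e^{-y/2+y^2/8}$ and $my/2=KLw$. ∎

## 4. Constructions

### 4.1 Independent entries

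**Proposition 9.** Fix $c\in\mathbb R$ and put $L=\ln m+c$. Suppose the entries are independent, $1-2p_i\le e^{-L/D}$ for all $i\le m$, and
$$F:=(K-1)L/2+c-5>0 .$$
Then, as $m\to\infty$,
$$\operatorname{Disp}(S)\le1+\frac2{e^F-1}+\mu\big(\exp(e^{-c})-1\big)+(1+\mu)\,o(1).$$

*Proof.* By (2), Lemma 7 applies for large $m$ with $f(w)=e^{-Lw/D}$ and $u_0=\frac1{25}$. Here $\Lambda=e^{-c+L\eta}=e^{-c}+o(1)$.

To bound $\Gamma$, note that $q(\mathbf1)\le e^{-m/3}$, and that at most $2\binom nw$ vectors have $\|x\|=w$. Apply Lemma 8. The terms with $y\ge1$ sum to $o(1)$. For $y\le1$, the square bracket in that lemma equals
$$(K-1)\big(L(1-y/4)-4\big)+c-4+\big(\ln(my/L)-Ly/4\big).$$
Here $L/m\le y\le1$. The last summand is concave in $y$, and for large $m$ it is at least $-1$ at both endpoints. Also $L(1-y/4)-4\ge L/2$. So the bracket is at least $F$, and $\Gamma\le2\sum_{w\ge1}e^{-Fw}+o(1)$. ∎

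*Proof of Theorem 2(a).* Choose $c\ge6$ so that
$$\frac2{e^{c-5}-1}+k\big(\exp(e^{-c})-1\big)<\rho-1,$$
and then choose $m_0$ large. Prefixes of length $m\le m_0$ have $q(x)=2^{-m}$ for $x\ne0$, so $\operatorname{Disp}\le1$. Longer prefixes satisfy the hypothesis of Proposition 9, by Lemma 5(d).

For $m>m_0$, concavity of $G$ gives $p_m\le(1+c/\ln m)P$. For $2\le m\le m_0$, we have $P\ge\frac12G(2\ln m/m)$. This is bounded below, so a large $C$ covers these rows. ∎

### 4.2 The optimal family

A *draw* is a uniformly random standard basis vector, and all draws are independent. We take $A=B+B'$. The rows of $B$ are sums of a fixed number of draws, which controls vectors of typical weight. The columns of $B'$ are sums of a few draws, which controls short vectors.

**Proposition 10.** For every $\delta>0$ there are $c,m_0$ such that the following holds for $n\ge m>m_0$. Put $L=\ln m+c$ and $d=L/\ln(1/z)+c$. Let $B,B'$ be independent random $m\times n$ matrices such that:

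1. The rows of $B$ are independent. Each is either uniform or the sum of a fixed number, at least $d$, of draws from $\mathbb F_2^n$.
2. On some fixed set $J$ of at least $m/4$ rows, the columns of $B'$ are independent, and each is the sum of four draws from $\mathbb F_2^J$.

Then $A=B+B'$ satisfies $\operatorname{Disp}(S)\le1+\delta(1+\mu)$ for every $S$.

*Proof.* Take $u_0=2^{-24}$, $c\ge2^{26}$ and $f(w)=(1-2w/n)^d$. Then $\sqrt f$ is convex. The inner product of $x$ with a sum of $j$ draws has bias $(1-2|x|/n)^j$. Conditioning on $B'$ therefore gives $q(x)\le2^{-m}(1+f(\|x\|))^m$. We now bound the three quantities in Lemma 7.

*The value $f(u_0D)$.* Since $z\le(1-z)/\ln(1/z)\le1$,
$$f(w)\le e^{-d(1-z)w/D},\qquad d(1-z)\ge Lz+c(1-z)\ge c.\tag{3}$$
Thus $f(u_0D)\le e^{-4}<\frac1{16}$.

*The value $\Lambda=m(z+\eta(1-z))^d$.* If $z\ge m^{-1/6}$, put $d_0=L/\ln(1/z)$. Then
$$\Lambda\le mz^{d_0}e^{d_0\eta(1-z)/z}\le e^{-c}e^{Lm^{-1/6}}.$$
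If $z<m^{-1/6}$, then $\Lambda\le m(2m^{-1/6})^c$. In both cases $\Lambda\le2e^{-c}$ for large $m$.

*The sum $\Gamma$.* A sum of $4w$ draws from $\mathbb F_2^J$ has nonnegative Fourier coefficients, so its most likely value is $0$. It equals $0$ only if the draws can be matched into equal pairs. This has probability at most $(4w-1)!!\,|J|^{-2w}\le(16w/m)^{2w}$. Conditioning on $B$ and on all but $w$ of the columns of $B'$ in the support of $x$ gives
$$q(x)\le(16w/m)^{2w}\qquad\text{for }1\le w\le|x|.\tag{4}$$
In particular $q(\mathbf1)=o(1)$. For the other vectors there are two cases.

If $K<4$, then $n\le2^{14}m$ by Lemma 5(a,b). By (4), the vectors with $\|x\|=w\ge1$ contribute at most
$$2(en/w)^w(16w/m)^{2w}\le2(2^{24}w/m)^w .$$
For $w\le u_0D$ the base is at most $\frac12$. The total is therefore at most $2\sum_{w\ge1}(2^{24}w/m)2^{1-w}=O(1/m)$.

If $K\ge4$, then $1-z=m/(Kn)\le\frac14$. By (3), $f(w)\le e^{-L'w/D}$ with $L'=\frac12\ln m$. Apply Lemma 8 with $L'$. For large $m$, its square bracket is at least $4(\frac38\ln m-4)-\ln m=\frac12\ln m-16$. The total is again $o(1)$.

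So $\Gamma=o(1)$. Choose $c$ so large that $\exp(2e^{-c})-1\le\delta/2$, and then choose $m_0$ large. Lemma 7 completes the proof. ∎

*Proof of Theorem 1(a).* Take $\delta=(\rho-1)/(1+k)$ in Proposition 10. Define independent $n\times n$ matrices as follows.

* The rows of $B$ are independent. Row $i$ is uniform if $i\le m_0$. Otherwise it is the sum of $d_i=\lceil(\ln i+c)/\ln(1/z_i)+c\rceil$ draws.
* For each block of rows $J=\{2^j,\dots,2^{j+1}-1\}\subseteq[n]$, every column of $B'$ restricted to $J$ is an independent sum of four draws from $\mathbb F_2^J$. Any remaining rows of $B'$ are zero.

Let $A=B+B'$. Prefixes of length $m\le m_0$ are uniform matrices, so they have $\operatorname{Disp}\le1$. For $m>m_0$, condition 1 of Proposition 10 holds by Lemma 5(d). Condition 2 holds for the largest block contained in $[m]$. So every prefix is $(\rho,k)$-concentrated.

For $m>m_0$ we have $d_m\le(1+c/\ln m)\ell+c+1$. The expected weight of row $m$ of $B$ is therefore
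$$\tfrac n2\big(1-(1-2/n)^{d_m}\big)\le\big(1+O(1/n)\big)\big((1+c/\ln m)W+c+1\big).$$
Row $m$ of $B'$ has expected weight at most $8n/m$, which is at most $32W/\ln m+16$ by Lemma 5(e). For $2\le m\le m_0$, Lemma 5(e) gives $n/2=O(W+1)$, so a large $C$ covers these rows too.

For a single value $m>m_0$, use $d_m$ draws in every row and the single block $J=[m]$. For $m\le m_0$, use a uniform matrix. ∎

## 5. Lower bounds for dispersion

Put $\lambda=1-2\beta=\sqrt z$, $\gamma=m^{-1/10}$ and $\xi=m^{-1/4}$. Theorems 1(b) and 2(b) are trivial for bounded $m$ once $C$ is large, so assume that $m$ is large.

**Lemma 11.** Suppose $\lambda\ge m^{-1/20}$, and put $\beta'=(1+\xi)\beta$. Then $\lceil\beta'n\rceil\le n/2$, and $\binom nt\ge2^{m+\sqrt m}$ for every integer $t\in[\beta'n,\,n-\beta'n]$.

*Proof.* We have $1-2\beta'\ge\lambda/2$, so $t_0=\lceil\beta'n\rceil\le n/2$. Also $t_0\le m+1$.

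We claim that $\beta nH'(\beta')\ge\lambda m/10$. If $\beta\ge\frac1{10}$, use $H'(\beta')\ge2(1-2\beta')\ge\lambda$. If $\beta<\frac1{10}$, use $H'(\beta')\ge\frac12\ln(1/\beta)$ and $H(\beta)\le2\beta\ln(1/\beta)$.

By concavity of $H$,
$$nH(\beta')\ge m\ln2+\xi\lambda m/10\ge m\ln2+m^{0.7}/10 .$$
The standard bound $\binom n{t_0}\ge e^{nH(t_0/n)}/\sqrt{8t_0}$ and unimodality finish the proof. ∎

**Lemma 12.** Let $s>0$, $s'=(1+2\gamma)s+3$ and $M\ge1$. Suppose random variables $\theta_1,\dots,\theta_m\in[0,1]$ satisfy $\sum_i\mathbb E\,\theta_i^{s'}\le M$. Then for every nonempty $I\subseteq[m]$,
$$\frac1{|I|}\sum_{i\in I}\mathbb E(1-\theta_i)\ge\frac{\ln|I|-\ln M-O(1)}{\ln m}\;G\!\left(\frac{\ln m}s\right).$$

*Proof.* We may assume $|I|\ge M$. By Jensen's inequality and concavity of $G$, the left side is at least
$$G\!\left(\frac{\ln(|I|/M)}{s'}\right)\ge\frac{\ln(|I|/M)}{(1+2\gamma)\ln m}\;G\!\left(\frac{\ln m}{s+3}\right).$$
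With $x=\ln m/s$,
$$\frac{d}{ds}\ln G\!\left(\frac{\ln m}s\right)=-\frac{x^2}{(e^x-1)\ln m}\ge-\frac1{\ln m}.$$
Hence $G(\ln m/(s+3))\ge e^{-3/\ln m}G(\ln m/s)$. The claim follows, since $\gamma=O(1/\ln m)$ and $|I|\le m$. ∎

### 5.1 Proof of Theorem 1(b)

If $\lambda<m^{-1/20}$, then $W\le\ell\le10$ and there is nothing to prove. So assume $\lambda\ge m^{-1/20}$. Let $f_i=(-1)^{h_i}$, and let $d_i$ now denote the length of $h_i$.

*Step 1: concentration forces small biases.* Let $X$ be uniform on a set $S$ of size $2^m$. Parseval's identity on $\{0,1\}^m$ gives
$$\operatorname{Disp}(S)=\mathbb E_h\sum_{\emptyset\ne T\subseteq[m]}\Big(\mathbb E_X\prod_{i\in T}f_i(X)\Big)^2 .$$
Keeping only singletons,
$$\mathbb E_h\sum_i\big(\mathbb E_Xf_i(X)\big)^2\le\rho.\tag{5}$$
Every source of min-entropy at least $m$ is a mixture of such uniform sources. By convexity, it also satisfies (5).

*Step 2: a source.* Put $s=n\ln(1/\lambda)$, $\tau=\lceil(1+\gamma)s/2\rceil$ and $x=2\tau/n$. Let $\Delta$ be the sum of $\tau$ draws from $\mathbb F_2^n$. Then
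$$\tfrac n2(1-e^{-x})\le\mathbb E|\Delta|\le\tfrac n2 .$$
Resampling one draw changes $|\Delta|$ by at most $2$. A change requires the old or the new draw to lie in the support of the sum of the others, which has probability at most $2\tau/n$. The Efron–Stein inequality gives $\operatorname{Var}|\Delta|\le4\tau^2/n$. By Chebyshev's inequality, $|\Delta|$ is within $\xi xn$ of its mean except with probability at most $1/(\xi^2n)\le m^{-1/2}$.

We have $x-\ln(1/\lambda)\ge\gamma x/2$ and $e^{-x}\ge\lambda^{1+\gamma}e^{-2/n}\ge m^{-1/20}/2$. Therefore
$$\lambda-e^{-x}\ge e^{-x}\big(x-\ln(1/\lambda)\big)\ge m^{-3/20}x/4\ge3\xi x .$$
Since $2\beta=1-\lambda\le x$, this gives $\frac12(1-e^{-x})-\xi x\ge(1+\xi)\beta$.

So $|\Delta|$ lies in the interval of Lemma 11 except with probability at most $m^{-1/2}$. Given its weight, $\Delta$ is uniform on a Hamming sphere. Hence $\Delta$ is $m^{-1/2}$-close to a source of min-entropy at least $m$, and so is every shift $y+\Delta$. Passing to that source changes the mean of each $f_i$ by at most $2m^{-1/2}$. By (5), for every $y$,
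$$\mathbb E_h\sum_i\big(\mathbb E_\Delta f_i(y+\Delta)\big)^2\le2\rho+8 .$$

*Step 3: averaging over the shift.* Put $\theta_i=\max(1-2d_i/n,0)$. The Fourier expansion of $f_i$ involves only sets of size at most $d_i$. So for uniform $y$,
$$\mathbb E_y\big(\mathbb E_\Delta f_i(y+\Delta)\big)^2=\sum_T\hat f_i(T)^2(1-2|T|/n)^{2\tau}\ge\theta_i^{2\tau}.$$
Since $2\tau\le s'$, Lemma 12 applies with $M=2\rho+8$. The theorem follows from $d_i\ge\frac n2(1-\theta_i)$ and $\ln m/s=2\ell/n$. ∎

### 5.2 Proofs of Theorem 2(b,c) and Corollary 4

Put $D'=(1+2\gamma)D+3$. We choose a set $T$ as follows.

* If $\lambda\ge m^{-1/20}$, let $T$ be the sphere of radius $t=\lceil\beta'n\rceil$. It has at least $2^{m+\sqrt m}$ points. Two independent points of $T$ have mean distance $2t(1-t/n)\le(1+\xi)D+2$.
* Otherwise let $T$ be the whole cube. The mean distance is $n/2\le D/(1-\gamma)$.

In both cases, the mean distance between distinct points of $T$ is at most $D'$. By averaging, $T$ has subsets $S$ of every size from $2$ to $|T|$ with the same property.

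Put $\theta_i=1-2p_i$. The function $w\mapsto\prod_i(1+\theta_i^w)$ is a sum of nonincreasing exponentials, so it is convex and nonincreasing. By (1), (2) and Jensen's inequality,
$$\operatorname{Disp}(S)\ge1-2^{-m}+\frac{|S|-1}{2^m}\Big(\prod_i(1+\theta_i^{D'})-1\Big).\tag{6}$$

*Theorem 2(b).* With $|S|=2^m$, (6) gives $\sum_i\theta_i^{D'}\le2\rho$. Apply Lemma 12 with $s=D$. ∎

*Theorem 2(c).* Here $\lambda$ is bounded away from $0$, and $K$ is bounded away from $1$. By Lemma 5(f), $D/\ln m\to\infty$. Hence $D'/D=1+o(1/\ln m)$, and $m(1-2p)^{D'}\to\Lambda_0$. Taking $|S|=\lfloor k2^m\rfloor$ in (6) gives the lower bound.

For the upper bound, apply Proposition 9 with any fixed $c<-\ln\Lambda_0$. Then $F\to\infty$. Finally let $c\uparrow-\ln\Lambda_0$. ∎

*Corollary 4.* The rate $R_\kappa$ exists and is unique by Lemma 5(a,b). For $m=\Theta(n)$ we have $P(n,m)=(K+o(1))\ln m/m$. Fix a small $\varepsilon>0$.

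If $m\ge(R_\kappa+\varepsilon)n$, then $\kappa-K$ is bounded below by a positive constant, while $\min_{i\le m}p_i=(\kappa+o(1))\ln m/m$. So for large $n$, Proposition 9 applies with any fixed large $c$, and the prefix is concentrated.

If $m=\lfloor(R_\kappa-\varepsilon)n\rfloor$, then $K-\kappa$ is bounded below by a positive constant. The last $\lceil m/\ln m\rceil$ rows of this prefix violate the bound in Theorem 2(b), so the prefix is not concentrated. ∎

## 6. Proof of Theorem 3

**Part (a).** Fix $\delta>0$, and use Proposition 10 with $\lceil d\rceil$ draws in each of $m$ rows and $J=[m]$. Every matrix in the family has at most $m\lceil d\rceil+4n$ ones. This is $(1+o(1))m\ell$, by Lemma 5(e), $W\le\ell$ and $\ell\to\infty$.

If $X$ is uniform on a set $S$ of size $2^{m+a}$, the expected distance of $AX$ from uniform is
$$\tfrac12\,\mathbb E|N/\mu-1|\le\tfrac12\sqrt{\operatorname{Disp}(S)/\mu}\le\tfrac12\sqrt{\delta+(1+\delta)2^{-a}} .$$
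By convexity, the same bound holds for all sources of min-entropy at least $m+a$. Let $\delta\to0$ sufficiently slowly, and keep the $r$ lightest rows of each matrix. Deleting outputs cannot increase the distance from uniform.

**Part (b).** The outputs of $h$ may be strongly correlated. We find a small set of inputs that accounts for nearly all of the relevant correlation, and then build a statistical test that guesses those inputs.

*Step 1: the source.* Since $\ell\to\infty$, we have $\lambda=m^{-1/(2\ell)}=m^{-o(1)}$. Put
$$\tilde\beta=(1+\gamma)\beta,\qquad\tilde\lambda=1-2\tilde\beta=\lambda-\gamma(1-\lambda),\qquad\tilde z=\tilde\lambda^2 .$$
Then $\ln(1/\tilde\lambda)\le(1+2\gamma/\lambda)\ln(1/\lambda)$, so $\tilde z^{\,\ell}=m^{-1-o(1)}$.

Let $\Delta$ have i.i.d. Bernoulli$(\tilde\beta)$ coordinates. By Lemma 5(f), $\beta n\ge m^{1-o(1)}$. So by Chebyshev's inequality, with probability $1-o(1)$,
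$$(1+\gamma/2)\beta n\le|\Delta|\le(1+2\gamma)\beta n\le n/2 .$$
By Lemma 11, $\Delta$ is $o(1)$-close to a source of min-entropy at least $m+a$.

Let $Y$ be uniform and independent of $\Delta$, and put $X=Y+\Delta$. Then $X$ is also uniform and independent of $\Delta$.

*Step 2: the inputs to be guessed.* Fix a function $h$ of total length at most $(1-\varepsilon)r\ell$. Let $f_i=(-1)^{h_i}$, and let $V_i$ be the set of inputs on which $f_i$ depends. By Markov's inequality, $I=\{i:|V_i|\le(1-\varepsilon/2)\ell\}$ has at least $\varepsilon r/2$ elements. For $U\subseteq[n]$ define
$$\Phi(U)=\sum_{i\in I}\tilde z^{\,|V_i\setminus U|}.$$
For large $m$, we have $m^{\varepsilon/3}\le\Phi(\emptyset)\le\Phi(U)\le m$.

Start with $U=\emptyset$. While some $j\in I$ has $\Phi(U\cup V_j)>(1+1/\ln m)\Phi(U)$, add $V_j$ to $U$. This stops after at most $2\ln^2m$ steps. Writing $\Phi=\Phi(U)$ for the final set,
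$$|U|\le2\ell\ln^2m,\qquad\Phi(U\cup V_j)\le(1+1/\ln m)\,\Phi\quad\text{for all }j\in I.\tag{7}$$

*Step 3: a concentrated statistic.* Put $V_i'=V_i\setminus U$. Let $Z$ agree with $X$ on $U$ and with $Y$ outside $U$. Writing $\chi_T$ for the Walsh characters, define
$$g_i(x)=\tilde z^{\,|V_i'|}\sum_{T\subseteq V_i}\hat f_i(T)\,\tilde\lambda^{-|T\setminus U|}\chi_T(x),\qquad\Psi=\sum_{i\in I}g_i(Z)f_i(X).$$
Then $\mathbb E[g_i(Z)\mid X]=\tilde z^{\,|V_i'|}f_i(X)$, so $\mathbb E\Psi=\Phi$.

Fix $i,j\in I$, possibly equal, and put $M=V_i'\cap V_j'$. Let $\Delta_M$ agree with $\Delta$ on $M$ and be zero elsewhere. Given $(X,\Delta_M)$, the variables $g_i(Z)$ and $g_j(Z)$ depend on disjoint sets of coordinates of $\Delta$, so they are conditionally independent. Moreover,
$$\mathbb E[g_i(Z)\mid X,\Delta_M]=\tilde z^{\,|V_i'|}\sum_T\hat f_i(T)\,\tilde\lambda^{-|T\cap M|}\chi_T(X+\Delta_M).$$
By Parseval's identity, this has $L^2$ norm at most $\tilde z^{\,|V_i'|}\tilde\lambda^{-|M|}$. The same bound holds with $j$ in place of $i$. Since $|f_if_j|=1$, the Cauchy–Schwarz inequality gives
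$$\mathbb E\big[g_i(Z)f_i(X)\,g_j(Z)f_j(X)\big]\le\tilde z^{\,|V_i'\cup V_j'|}.\tag{8}$$
Summing (8) and using (7),
$$\mathbb E\Psi^2\le\sum_{j\in I}\tilde z^{\,|V_j'|}\,\Phi(U\cup V_j)\le(1+1/\ln m)\,\Phi^2 .$$

The diagonal terms of (8) give $\mathbb E\sum_{i\in I} g_i(Z)^2\le\Phi$. Since $\ln(1/z)\ge4\beta$, we have $\beta\ell\le\frac14\ln m$, and so $\mathbb E|Z+Y|=\tilde\beta|U|\le\ln^3m$. By the inequalities of Chebyshev and Markov, with probability at least $1-6/\ln m$,
$$\Psi\ge\Phi/2,\qquad\sum_{i\in I}g_i(Z)^2\le\Phi\ln m,\qquad|Z+Y|\le\ln^4m.\tag{9}$$

*Step 4: the test.* For $y\in\{0,1\}^n$, let $\Omega_y$ be the set of $\alpha\in\{0,1\}^r$ for which some $x$ satisfies
$$\sum_{i\in I}g_i(x)(-1)^{\alpha_i}\ge\Phi/2,\qquad\sum_{i\in I}g_i(x)^2\le\Phi\ln m,\qquad|x+y|\le\ln^4m .$$
By (9), with $x=Z$, we have $h(Y+\Delta)\in\Omega_Y$ with probability $1-o(1)$.

On the other hand, Hoeffding's inequality and a union bound over $x$ give
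$$2^{-r}|\Omega_y|\le(n+1)^{\ln^4m}\exp\Big(-\frac{\Phi}{8\ln m}\Big)=o(1),$$
because $\Phi\ge m^{\varepsilon/3}$ and $\ln n\le m^{o(1)}$. So the distance of $h(y+\Delta)$ from uniform, averaged over $y$, is $1-o(1)$, uniformly in $h$.

By Step 1, each $y+\Delta$ is $o(1)$-close to a mixture of uniform distributions on sets of size $2^{m+a}$. This mixture does not depend on $h$. Total variation distance is convex, so averaging over $h$, $y$ and the mixture yields the required set $S$.

Finally, the expected distance from uniform equals $1-\mathbb E\min(1,N/\mathbb EN)$. It therefore tends to $1$ exactly when $N/\mathbb EN\to0$ in probability. ∎

## References

[AT] D. Achlioptas and P. Theodoropoulos. Probabilistic model counting with short XORs. SAT 2017. arXiv:1707.09467.

[BG] A. Bogdanov and S. Guo. Sparse extractor families for all the entropy. ITCS 2013. arXiv:1207.6260.

[KS] N. Kirshner and A. Samorodnitsky. A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres. *IEEE Trans. Inform. Theory* 67 (2021). arXiv:1909.11929.

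[MA] K. S. Meel ⓡ S. Akshay. Sparse hashing for scalable approximate model counting: theory and practice. LICS 2020. arXiv:2004.14692.

[RT] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.

[SU] I. Sason and R. Urbanke. Parity-check density versus performance of binary linear block codes over memoryless symmetric channels. *IEEE Trans. Inform. Theory* 49 (2003).

[ZCSE] S. Zhao, S. Chaturapruek, A. Sabharwal and S. Ermon. Closing the gap between short and long XORs for model counting. AAAI 2016. arXiv:1512.08863.
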